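\documentclass{article}

\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.4cm]{geometry}

\def\p{\partial}
\def\M{{\cal M}}
\def\cH{{\cal H}}
\def\cO{{\cal O}}
\def\cW{\hat{\cal W}}
\def\D{\hat D}
\def\Res{\mathop{\rm Res}}

\begin{document}

\centerline{\Large Closed $W$-representations for $q,t$-deformed matrix models}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{ABSTRACT}

\bigskip

{\footnotesize
A Gaussian matrix model is generated from the vacuum by the exponential of one
homogeneous operator. For the $q,t$-deformed complex model Morozov conjectured such an
operator, as a complicated sum over Young diagrams. We prove this conjecture and reduce
the sum to a single contour integral of the Macdonald--Ruijsenaars current.
It is a special case of a one-line formula, which also covers the Hermitian $q,t$-model
and all Macdonald series with an arbitrary box weight and a monomial background of any degree.
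The formula follows from a complete set of Ward identities, which we derive for arbitrary
weights and arbitrary backgrounds with the help of the Nazarov--Sklyanin Lax operator.
For backgrounds of degree one we describe all ambiguities of the $W$-operator, and we prove
that for generic rational weights no choice of it belongs to the DIM algebra, even extended
by the grading operator.
}

\bigskip

\section{Introduction}

The partition function of a Gaussian matrix model can be described by Ward identities,
by a character expansion, or by a $W$-representation $Z=e^{\hat W}\cdot 1$ \cite{MSh}.
The first description leads to the third: the Ward identities can be summed into a single
equation, which equates the action of the grading operator on $Z$ to that of a homogeneous
raising operator \cite{MSh,MMMR}. This picture extends to the WLZZ family of models
\cite{WLZZ}, that is, to weighted Hurwitz partition functions.
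Their Ward identities and $\beta$-deformation are studied in \cite{DMP,CD,CDO}.

The $q,t$-deformation is harder. The models can be defined as sums of Macdonald
polynomials \cite{MPSh}. Starting from this definition, Morozov \cite{Mor} conjectured a
$W$-operator of degree one for the complex model. He asked for a condensed form of it,
with finitely many contour integrals, and for its relation to the Ruijsenaars Hamiltonian.
Later work took other routes. The $q$-Virasoro constraints were solved recursively
\cite{LPSZ,CLZ}, and the Macdonald sums were proved to coincide with eigenvalue integrals
\cite{BF,CM}. Cassia and Mishnyakov \cite{CM} obtained a single equation for these
integrals, with an operator from the Ding--Iohara--Miki (DIM) algebra. In it a Macdonald
Hamiltonian takes the place of the grading operator. For the whole $q,t$-WLZZ family,
Liu et al.\ \cite{Liu} found an exponential representation. Its exponent is an infinite sum of
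operators of growing degree, defined by conjugation or by nested commutators, and this is so
even in the Gaussian cases. Ben Dali, Bonzom and Do\l\c{e}ga \cite{BBD} characterized the same
family by explicit equations which act on both sets of times. As far as we know,
the conjecture of \cite{Mor} has remained open, and it has had no counterpart for other models.

In this paper we construct the homogeneous $W$-operator for an arbitrary box weight.
The main results are the Ward identity (\ref{Ward}), which involves only one set of times and
holds in the whole $q,t$-WLZZ family (\ref{ZG}), and the $W$-representation (\ref{main}).
In sec.~\ref{Gauss} we specialize them to the complex and Hermitian models, and in
sec.~\ref{conj} we prove the conjecture of \cite{Mor} exactly as it was stated.
Secs.~\ref{amb} and \ref{nogo} settle two more questions raised there: what the ambiguities
of $\hat W$ are, and whether they can turn it into a harmonic of the Hamiltonian current.

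Our tools have known origins. The Lax operator is due to Nazarov and Sklyanin \cite{NS}.
Its extension to the space that we use, and its spectrum, are due to Mickler \cite{Mic},
following the Jack case \cite{MM}. The same operators form the first level of the Dyck path
algebra \cite{CMel,CGM}, which was recently applied to Negu\c{t} and Theta operators in
\cite{DIIP}. We include a short proof of the spectral facts that we need.
The shape of the answer is suggested by the $\beta$-deformed formula of Chapuy and
Do\l\c{e}ga \cite{CD}.

\section{The definition of $q,t$-models}

We use the parameters of \cite{Mac}: {\it our $q,t$ are $q^2,t^2$ of \cite{Mor}.}
They are indeterminates, and the ground field contains all other parameters.
Let $\Lambda=\oplus_m\Lambda_m$ be the ring of polynomials in the times $p_k$, with $\deg p_k=k$.
All series are formal and are treated degree by degree, and $Z_m$ is the degree $m$ part of $Z$.
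As in \cite{Mor}, we put
\begin{equation}
P_k=\frac{p_k}{q^k-1},\qquad \D_k=k\frac{\p}{\p P_k},\qquad
\D_Q={\rm Schur}_Q\{\D_k\},\qquad S_Q={\rm Schur}_Q\{(t^k-1)p_k\}.
\end{equation}
The grading operator is $\hat E=\sum_k P_k\D_k$. We also abbreviate
\begin{equation}
\{z\}=z^{1/2}-z^{-1/2},\qquad \kappa=\frac tq,\qquad
\mu_k=(1-q^{-k})(1-t^k),\qquad \mu=\mu_1,\qquad x_\square=q^{1-j}t^{i-1},
\end{equation}
where the box $\square$ lies in row $i$ and column $j$.
The norms of the Macdonald polynomials $\M_R$ are fixed by the Cauchy formula
\begin{equation}
\sum_R\frac{\M_R\{\bar p\}\,\M_R\{p\}}{||\M_R||^2}
=\exp\left(\sum_k\frac{\{t^k\}}{\{q^k\}}\,\frac{\bar p_kp_k}{k}\right)
=\exp\left(\sum_k\frac{g_kP_k}{k}\right),
\qquad g_k=q^{k/2}\{t^k\}\,\bar p_k .
\label{Cauchy}
\end{equation}
A model is specified by a {\it background} $g_k$ and a {\it weight} $G$, which is any function
defined at the points $x_\square$:
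\begin{equation}
Z\{p\}=\sum_R G_R\cdot\frac{\M_R\{\bar p\}\,\M_R\{p\}}{||\M_R||^2},
\qquad G_R=\prod_{\square\in R}G(x_\square).
\label{ZG}
\end{equation}
We call the background {\it monomial of degree $n$} if, for some constants $a$ and $b$,
\begin{equation}
\exp\left(\sum_k\frac{g_ky^k}{k}\right)=\frac{1-ay^n}{1-by^n}.
\label{mono}
\end{equation}
The locus $\bar p_k=\delta^*_{k,n}$ of \cite{MPSh,Mor} equals $n\{q\}^{k/n}/\{t^k\}$ if $n$
divides $k$, and zero otherwise. It has $a=0$ and $b=q^{n/2}\{q\}$.
The loci used in \cite{Liu} have $b=0$.

The Gaussian models also involve the topological locus $\pi^{(N)}_k=\{u^k\}/\{t^k\}$,
where $u=t^N$. By \cite[VI.6.17]{Mac}, $\M_R\{\delta^*_{k,1}\}\neq0$ and
\begin{equation}
\frac{\M_R\{\pi^{(N)}\}}{\M_R\{\delta^*_{k,1}\}}
=\prod_{\square\in R}\frac{u-x_\square}{\sqrt u\,\{q\}}.
\end{equation}
In the complex model the coefficient of $\M_R\{p\}/||\M_R||^2$ is
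$\M_R\{\pi^{(N_1)}\}\M_R\{\pi^{(N_2)}\}/\M_R\{\delta^*_{k,1}\}$. In the Hermitian model it is
$\M_R\{\pi^{(N)}\}\M_R\{\delta^*_{k,2}\}/\M_R\{\delta^*_{k,1}\}$.
So both are of the form (\ref{ZG}), (\ref{mono}), with $a=0$:
\begin{equation}
\begin{array}{llll}
\text{complex:}& n=1,& b=q-1,&
\displaystyle G(x)=\frac{(u_1-x)(u_2-x)}{\sqrt{u_1u_2}\,\{q\}^2},\\[4mm]
\text{Hermitian:}& n=2,& b=q\{q\},&
\displaystyle G(x)=\frac{u-x}{\sqrt u\,\{q\}}.
\end{array}
\label{models}
\end{equation}

We need two more standard facts. The first concerns the Macdonald--Ruijsenaars current
\begin{equation}
\eta(z)=\sum_{k\in\mathbb Z}\eta_kz^k
=\exp\left(\sum_{k\ge1}\frac{\mu_kP_k}{k\,z^k}\right)
\exp\left(-\sum_{k\ge1}\frac{z^k\D_k}{k}\right).
\label{eta}
\end{equation}
Its harmonic $\eta_k$ lowers the degree by $k$, and the definition gives
\begin{equation}
[P_1,\eta_k]=\eta_{k-1},\qquad [\D_j,\eta_k]=\mu_j\,\eta_{k+j}.
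\label{Peta}
\end{equation}
The zero harmonic is the Hamiltonian (see \cite{FHHSY,NS}):
\begin{equation}
\eta_0\,\M_R=\epsilon_R\,\M_R,\qquad \epsilon_R=1-\mu\sum_{\square\in R}x_\square ,
\label{Ham}
\end{equation}
and the $\epsilon_R$ are pairwise distinct. The Hamiltonian written in \cite{Mor} differs from
$\eta_0$ by the inversion of $q$ and $t$, which leaves $\M_R$ unchanged.
The second fact is the Pieri rule \cite[VI.6.24]{Mac}:
\begin{equation}
P_1\M_R=\sum_{\square\ {\rm addable}}c_{R,\square}\,\M_{R+\square},
\qquad\text{with all } c_{R,\square}\neq0 .
\label{Pieri}
\end{equation}

\section{The $\beta$-deformed prototype}
\label{beta}

It helps to write the known $\beta$-deformed operators in a form which can be deformed further.
Add one variable $y$ of degree one, and let $V=\Lambda[y]=\oplus_mV_m$.
We regard $\Lambda$ as the $y$-independent part of $V$. Put
\begin{equation}
{\cal L}=(1-\beta)\,y\frac{\p}{\p y}
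+\sum_{k\ge1}\left(\beta p_k\,y^{-k}+y^k\,k\frac{\p}{\p p_k}\right),
\qquad \Theta_0(y^kF)=p_kF\quad (F\in\Lambda,\ k\ge1),
\end{equation}
where negative powers of $y$ in the result are dropped.
On expanding the products, one sees that the two $\beta$-deformed operators of \cite{Mor} are
\begin{equation}
\hat W_\beta^{(N_1\times N_2)}=\Theta_0\,y\,(\beta N_1+{\cal L})(\beta N_2+{\cal L}),
\qquad
\hat W_\beta^{(N)}=\frac12\,\Theta_0\Big(y\,(\beta N+{\cal L})\Big)^2 .
\label{Wbeta}
\end{equation}
This is the form found in \cite{CD}. The $q,t$-analogue of ${\cal L}$ is known.
What is missing is the analogue of $\Theta_0$, and the identity to which it should be applied.

\section{$W$-representation at generic $q,t$}
\label{gen}

We use three operators which preserve the degree. For $F\in\Lambda$ and $k\ge0$ they are
\begin{align}
L&:V\to V, & L(y^kF)&=\sum_{j\ge0}(\kappa y)^j\,\eta_{j-k}F, \label{L}\\
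U&:\Lambda\to V, & UF&=F\{P_j+y^j\}=\sum_{j\ge0}y^j\D_{[j]}F, \label{U}\\
\Theta&:V\to\Lambda, & \Theta(y^kF)&=\ell_kF,\qquad
\ell_k=kP_k-\sum_{j\ge1}P_{k+j}\D_j . \label{Theta}
\end{align}
Here $\ell_0=-\hat E$. The operator $L$ is the Lax operator of \cite{NS,Mic}, conjugated by the
shift of times and with $y$ rescaled. We show below that it is diagonalizable, with eigenvalues
$x_\square$, so $G(L)$ is defined for every weight.

\medskip

{\it For every weight and every background, the series (\ref{ZG}) satisfies the Ward identity}
\begin{equation}
\boxed{\ Z\{P_j+y^j\}=\exp\left(\sum_{k\ge1}\frac{g_k}{k}\Big(y\,G(L)\Big)^k\right)Z\ }
\label{Ward}
\end{equation}
{\it and it is the only solution with constant term $1$. For every weight and every monomial
background (\ref{mono}),}
\begin{equation}
\boxed{\ Z=e^{\cW}\cdot1,\qquad \cW=\frac1n\;\Theta\,\Big(y\,G(L)\Big)^n\,(b\,U-a)\ }
\label{main}
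\end{equation}

The operator $\cW$ raises the degree by exactly $n$, and it is homogeneous of degree $n$ in $G$.
For polynomial $G$, formulas (\ref{L})--(\ref{Theta}) express it through at most $n\deg G$
currents, with no reference to Macdonald polynomials.

The proof has five steps. The first three describe the spectrum of $L$,
the fourth gives (\ref{Ward}), and the fifth gives (\ref{main}).

\paragraph{First step: a commutator of harmonics.}
Normal ordering gives, as a series in $z/w$,
\begin{equation}
\eta(z)\eta(w)=\frac{(1-z/w)(1-\kappa z/w)}{(1-q^{-1}z/w)(1-tz/w)}\ :\!\eta(z)\eta(w)\!: .
\end{equation}
Let $B_{i,j}=\sum_{c\ge0}\kappa^c\eta_{i-c}\eta_{j+c}$. This sum is finite on every polynomial,
and it is the coefficient of $z^iw^j$ in $\eta(z)\eta(w)/(1-\kappa z/w)$. Since
$w(1-q^{-1}z/w)(1-tz/w)=(w-z)(1-\kappa z/w)+\mu z$, we get
\begin{equation}
(w-z)\,\eta(z)\eta(w)+\mu z\sum_{i,j}B_{i,j}z^iw^j=(w-z):\!\eta(z)\eta(w)\!: .
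\end{equation}
The right side is antisymmetric in $z$ and $w$. Hence
$\eta_i\eta_{j-1}-\eta_{i-1}\eta_j+\mu B_{i-1,j}$ is antisymmetric in $i$ and $j$.
Its sum over the symmetric range $i+j=r+s+1$, $s<i\le r$, must vanish.
The first two terms telescope, and we obtain a relation familiar from the shuffle algebra
\cite{Neg}:
\begin{equation}
[\eta_s,\eta_r]=\mu\sum_{i=s}^{r-1}B_{i,\,r+s-i},\qquad r\ge s .
\label{comm}
\end{equation}

\paragraph{Second step: a Hamiltonian which commutes with $L$.}
Define two more operators on $V$:
\begin{equation}
d\,(y^kF)=\eta_{-k-1}F,\qquad
\cH(y^kF)=y^k\eta_0F-\mu\sum_{i=0}^{k-1}y^{k-i}L(y^iF).
\end{equation}
The definitions imply at once
\begin{equation}
Ly=\kappa\,yL+d,\qquad \cH y=y\,(\cH-\mu L),\qquad \cH\big|_\Lambda=\eta_0 .
\label{rel}
\end{equation}
For $F\in\Lambda$, the coefficient of $y^r$ in $\cH LF$ is
\begin{equation}
\kappa^r\Big(\eta_0\eta_r-\mu\sum_{j=0}^{r-1}B_{j,r-j}\Big)F=\kappa^r\eta_r\eta_0F ,
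\end{equation}
by (\ref{comm}) with $s=0$. So $[\cH,L]$ vanishes on $\Lambda$.
Next, (\ref{comm}) with $s=-k-1$ and $r=0$ gives
\begin{equation}
d\,(\cH-\mu L)(y^kF)=\Big(\eta_{-k-1}\eta_0-\mu\sum_{i=0}^kB_{i-k-1,-i}\Big)F
=\eta_0\eta_{-k-1}F ,
\end{equation}
that is,
\begin{equation}
\cH d=d\,(\cH-\mu L).
\label{Hd}
\end{equation}
Now commute $\cH$ with the first relation in (\ref{rel}):
\begin{equation}
0=[\cH,\,Ly-\kappa yL-d]=[\cH,L]\,y-\kappa y\,[\cH,L]-\mu\,(Ly-\kappa yL-d)\,L .
\end{equation}
The last term is zero. So the kernel of $[\cH,L]$ is stable under multiplication by $y$.
It contains $\Lambda$, and therefore $[\cH,L]=0$ on all of $V$.

\paragraph{Third step: the spectrum.}
We claim that $V_m$ has a basis $\psi_{R,\square}$, labelled by the diagrams $R$ of size $m$ and
their addable boxes, such that
\begin{equation}
\cH\,\psi_{R,\square}=\epsilon_R\,\psi_{R,\square},\qquad
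L\,\psi_{R,\square}=x_\square\,\psi_{R,\square},\qquad
\sum_\square\psi_{R,\square}=\M_R .
\label{psi}
\end{equation}
We use induction on $m$, starting from $V_{-1}=0$. For $|R|=m$ put
\begin{equation}
V_R={\rm span}\Big(\M_R\ \text{ and }\ y\,\psi_{R-\square,\square}\ \text{ for removable }\square\Big).
\label{VR}
\end{equation}
Taken over all $R$, these vectors form a basis of $V_m=\Lambda_m\oplus yV_{m-1}$.
By (\ref{rel}) and (\ref{Ham}), $\cH$ acts on $V_R$ as $\epsilon_R$. So $V_R$ is a full eigenspace
of $\cH$, and $L$ preserves it. Its dimension exceeds the number of removable boxes by one,
so it equals the number of addable boxes.

By (\ref{Hd}), $\eta_0\,d=d\,(\epsilon_R-\mu L)$ on $V_R$. Hence the space $dV_R$ is invariant
under $\eta_0$. By (\ref{Peta}) and (\ref{Pieri}) it contains
\begin{equation}
d\,\M_R=[P_1,\eta_0]\,\M_R=\mu\sum_{\square}x_\square\,c_{R,\square}\,\M_{R+\square}.
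\label{dM}
\end{equation}
The summands are non-zero and have distinct eigenvalues, so each of them lies in $dV_R$.
Counting dimensions, $d$ is an isomorphism of $V_R$ onto their span.
Define $\psi_{R,\square}$ as the preimages of these summands. Then
$\epsilon_R-\mu L$ acts on $\psi_{R,\square}$ as $\epsilon_{R+\square}=\epsilon_R-\mu x_\square$,
and (\ref{psi}) follows.

\paragraph{Fourth step: the Ward identity.}
Definition (\ref{L}) says that $Lf$ is obtained from $\eta(z)f(z)$ by dropping the negative powers
of $z$ and putting $z=\kappa y$. For $f=UF$ the second exponential in (\ref{eta}) cancels the
shift. Therefore
\begin{equation}
L\,UF=F,\qquad L\,y\,UF=(\kappa y+\mu P_1)F .
\label{LU}
\end{equation}
Since $L$ is invertible, $U$ is the restriction of $L^{-1}$ to $\Lambda$.

Let $\cO$ be the operator which acts on $V_R$ as $G_R$. It preserves $\Lambda$ and commutes with
$L$. Also, $y\psi_{R,\square}\in V_{R+\square}$ and $G_{R+\square}=G(x_\square)G_R$. Hence
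\begin{equation}
\cO\,U=U\,\cO,\qquad \cO\,y=\hat y\,\cO,\qquad\text{where}\quad \hat y=y\,G(L).
\label{Oy}
\end{equation}
The Cauchy exponential $\Omega=\exp\sum_kg_kP_k/k$ obviously satisfies
$U\Omega=\exp\big(\sum_kg_ky^k/k\big)\,\Omega$. By (\ref{Cauchy}), $Z=\cO\,\Omega$.
Applying $\cO$ to the identity for $\Omega$ and using (\ref{Oy}), we get (\ref{Ward}).

\paragraph{Fifth step: summation to a single equation.}
The left side of (\ref{Ward}) contains derivatives of all orders, while $\hat E$ is of the first
order. The operator $\Theta$ is designed to pass from one to the other. It can be written as
\begin{equation}
\Theta f=\oint\frac{dy}{y}\Big(\sum_{k\ge1}P_ky^{-k}\Big)\nabla f,\qquad
\nabla=y\frac{\p}{\p y}-\sum_{j\ge1}y^j\D_j ,
\end{equation}
where the integral extracts the constant term. From $U=\exp\sum_jy^j\D_j/j$ we get $\nabla UF=0$.
Thus, for $F\in\Lambda$ and $s\ge1$,
\begin{equation}
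\Theta\,UF=0,\qquad \Theta F=-\hat EF,\qquad
\Theta\,y^s\,UF=s\sum_{k\ge0}P_{k+s}\D_{[k]}F .
\label{ThetaU}
\end{equation}
Applying $\Theta$ to (\ref{Ward}), we find for an arbitrary background
\begin{equation}
m\,Z_m=\sum_{k=1}^m{\rm Schur}_{[k]}\{g\}\cdot\Theta\,\hat y^{\,k}\,Z_{m-k}.
\label{rec}
\end{equation}
This recursion determines $Z$ from $Z_0=1$, which proves uniqueness.

For a monomial background, multiply (\ref{Ward}) by $1-b\hat y^n$ first. This gives
\begin{equation}
UZ-Z=\hat y^{\,n}\,(bU-a)\,Z .
\label{Wardmono}
\end{equation}
Now $\Theta$ turns it into $\hat EZ=n\cW Z$, that is, $mZ_m=n\cW Z_{m-n}$.
So $Z_m=0$ unless $n$ divides $m$, and $Z_{nk}=\cW^k\cdot1/k!$. This proves (\ref{main}).

\section{Complex and Hermitian models}
\label{Gauss}

For $n=1$ and $a=0$ the operator (\ref{main}) is linear in $G$. By (\ref{LU}) and (\ref{ThetaU}),
the weights $1$, $x$ and $x^{r+1}$ with $r\ge1$ contribute
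\begin{equation}
\Theta yU=\hat A:=\sum_{k\ge0}P_{k+1}\D_{[k]},\qquad \Theta yLU=\ell_1,\qquad
\Theta yL^{r+1}U=\!\!\sum_{k_1,\dots,k_r\ge0}\!\!\kappa^{k_1+\dots+k_r}\,
\ell_{k_1+1}\,\eta_{k_1-k_2}\cdots\eta_{k_{r-1}-k_r}\,\eta_{k_r}.
\label{powers}
\end{equation}
This covers the models with any number of parameters $N_i$.
For the complex model (\ref{models}) we obtain
\begin{equation}
\boxed{\ \cW_{N_1\times N_2}=\frac{q}{(q-1)\sqrt{u_1u_2}}
\left(u_1u_2\,\hat A-(u_1+u_2)\,\ell_1+\sum_{k\ge0}\kappa^k\,\ell_{k+1}\,\eta_k\right)}
\label{WC}
\end{equation}
The three structures in the $N$-dependence, observed in \cite{Mor}, come from the three
coefficients of the quadratic polynomial $G$. The components of (\ref{Wardmono}) in this case are
\begin{equation}
\D_{[k+1]}Z=\frac{q}{(q-1)\sqrt{u_1u_2}}
\Big(u_1u_2\D_{[k]}-(u_1+u_2)\delta_{k,0}+\kappa^k\eta_k\Big)Z,\qquad k\ge0 .
\end{equation}
These are constraints of the $q$-Virasoro type, known for the eigenvalue integrals
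\cite{LPSZ,CLZ,CM}.

For the Hermitian model, (\ref{LU}) gives
\begin{equation}
\Big(y(u-L)\Big)^2UF=u^2y^2UF-u\Big((1+\kappa)y^2+\mu yP_1\Big)F+yL(yF),
\end{equation}
and therefore
\begin{equation}
\boxed{\ \cW_N=\frac{q}{2u\{q\}}
\left(2u^2\sum_{k\ge0}P_{k+2}\D_{[k]}-u\Big((1+\kappa)\,\ell_2+\mu\,\ell_1P_1\Big)
+\sum_{k\ge0}\kappa^k\,\ell_{k+1}\,\eta_{k-1}\right)}
\label{WH}
\end{equation}

The last sums in (\ref{WC}) and (\ref{WH}) are the harmonics $n=1$ and $n=2$ of one operator:
\begin{equation}
\oint\frac{dz}{z}\,z^{n-1}\,\ell(z)\,\eta(z),\qquad
\ell(z)=\sum_{k\ge0}\Big(\frac\kappa z\Big)^k\ell_{k+1}.
\label{oneint}
\end{equation}
The Hamiltonian is $\oint\frac{dz}{z}\,\eta(z)$. So, to pass from the Hamiltonian to the
$W$-operator, one changes the harmonic and inserts the first-order operator $\ell(z)$.

In the variables $P_k$, the operators $L$, $U$ and $\Theta$ depend on $q,t$ only through $\kappa$
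and $\mu_k$. They are thus polynomial in $q^{-1}$ and $t$, and symmetric under
$q^{-1}\leftrightarrow t$. At $t=0$, with the $u$'s fixed, only the term $k=0$ of $\ell(z)$ survives.
Finally, let $q=e^\hbar$ and $t=e^{\beta\hbar}$, and send $\hbar\to0$ at fixed $p_k$. Then
$L=1-\hbar{\cal L}+O(\hbar^2)$, $U\to1$ and $b\,\ell_k\to p_k$ for $k\ge1$.
Hence (\ref{WC}) and (\ref{WH}) tend to (\ref{Wbeta}).

\section{From shifts back to derivatives}
\label{conj}

In our notation, the two boxed formulas conjectured for the complex model in \cite{Mor} are
\begin{equation}
\cW=\frac{q}{(q-1)\sqrt{u_1u_2}}
\left((u_1u_2+1)\,\hat A-(u_1+u_2)\,\ell_1+\frac{\hat W}{q}\right)
\label{Mor1}
\end{equation}
and
\begin{multline}
\hat W=\sum_{m\ge2}\Bigg(-qP_m\D_{[m-1]}
+\sum_{k=1}^m\rho_kP_kS_{[1^{m-k}]}\,\frac{\D_{[1^{m-1}]}}{q^{m-2}}\\
+\sum_{\substack{s\ge2,\ n_1,n_2\ge0\\ s+2n_2+n_1=m-1}}(-1)^{n_1}
\Big({\cal P}_m^{(n_1+n_2+1)}-q^{n_1+1}{\cal P}_m^{(n_2)}\Big)
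\frac{\D_{[s,2^{n_2},1^{n_1}]}}{q^{n_1+n_2}}\Bigg),
\label{Mor2}
\end{multline}
where
\begin{equation}
{\cal P}_m^{(r)}=\sum_{l=0}^r(-1)^l\,t^{r-l}P_{m-l}S_{[1^l]},\qquad
\rho_k=(-1)^{k+1}\left(t^{k-1}\,\frac{q^k-1}{q-1}+\frac{t^{k-1}-1}{t-1}\right).
\end{equation}
We prove that {\it this operator is identical to (\ref{WC})}. In other words,
\begin{equation}
\boxed{\ \hat W=q\,(\hat C-\hat A),\qquad \hat C=\sum_{k\ge0}\kappa^k\,\ell_{k+1}\,\eta_k\ }
\label{short}
\end{equation}

Move the derivatives in $\ell_{k+1}$ to the right by (\ref{Peta}):
\begin{equation}
\hat C=\sum_{k\ge1}P_k\Big(\gamma_k\,\eta_{k-1}-\sum_{j=1}^{k-1}\kappa^{k-1-j}\,\eta_{k-1-j}\D_j\Big),
\qquad \gamma_k=k\kappa^{k-1}-\sum_{j=1}^{k-1}\kappa^{k-1-j}\mu_j .
\end{equation}
For $k\ge0$, expanding (\ref{eta}) gives
$\eta_k=(-1)^k\sum_{l\ge0}q^{-l}S_{[1^l]}\D_{[1^{k+l}]}$.
Put $m=k+l$ and $r=m-1-j$. Then
\begin{equation}
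\hat C=\sum_{m\ge1}\ \sum_{\substack{k+l=m\\ k\ge1,\ l\ge0}}\frac{P_kS_{[1^l]}}{q^l}
\left((-1)^{k-1}\gamma_k\,\D_{[1^{m-1}]}
-\sum_{r=l}^{m-2}(-\kappa)^{r-l}\,\D_{[1^r]}\D_{m-1-r}\right).
\label{Cnormal}
\end{equation}
By the Murnaghan--Nakayama rule, $\D_{[1^r]}\D_{m-1-r}$ is a signed sum of the $\D_Q$ with
$|Q|=m-1$ for which $Q/[1^r]$ is connected and has no $2\times2$ square.
The sign is $(-1)^{h-1}$ if $Q/[1^r]$ occupies $h$ rows.
The absence of a square forces the second row of $Q$ to have length at most two.
This explains the class of diagrams found in \cite{Mor}. There are two cases.

\medskip

{\it Case $Q=[s,2^{n_2},1^{n_1}]$ with $s\ge2$.}
For $r<n_2$ the skew shape contains a square, and for $n_2<r\le n_1+n_2$ it is disconnected.
There remain $r=n_1+n_2+1$, with the sign $(-1)^{n_2}$, and $r=n_2$, with the sign
$(-1)^{n_1+n_2}$. Both values are at most $m-2$. For fixed $r$ the sum over $l$ is
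\begin{equation}
\sum_{l=0}^r q^{-l}(-\kappa)^{r-l}P_{m-l}S_{[1^l]}=(-q)^{-r}\,{\cal P}_m^{(r)} .
\end{equation}
So the coefficient of $\D_Q$ in $\hat C$ is
$(-1)^{n_1}\big(q^{-n_1-n_2-1}{\cal P}_m^{(n_1+n_2+1)}-q^{-n_2}{\cal P}_m^{(n_2)}\big)$.
After multiplication by $q$, this is the second line of (\ref{Mor2}).

\medskip

{\it Case $Q=[1^{m-1}]$.}
Every $r$ contributes, with the sign $(-1)^{m-2-r}$. We use $1-\mu_j=t^j+q^{-j}-\kappa^j$.
The coefficient of $P_kS_{[1^l]}\D_Q$ in $\hat C$ is
\begin{equation}
\frac{(-1)^{k-1}}{q^l}\Big(\gamma_k+\sum_{j=1}^{k-1}\kappa^{k-1-j}\Big)
=\frac{(-1)^{k-1}}{q^l}\Big(\kappa^{k-1}+\sum_{j=1}^{k-1}\kappa^{k-1-j}(t^j+q^{-j})\Big)
=\frac{\rho_k}{q^{m-1}} .
\end{equation}
For $m\ge2$ this gives the $\rho$-terms in (\ref{Mor2}). For $m=1$ it gives $P_1$, which cancels the
first term of $\hat A$. The rest of $-q\hat A$ is the first item in (\ref{Mor2}).
This proves (\ref{short}), and with it the conjecture.

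\section{On the ambiguities}
\label{amb}

It was noticed in \cite{Mor} that one can add to $\cW$ certain operators, and the first three of
them were found to leading orders. We now describe all of them.
In this section and the next, $n=1$, $a=0$ and $b\ne0$. We absorb $b$ into $G$, and assume that
$G(x_\square)\neq0$ for all boxes.

Define operators $\hat J_k$ and $\hat K_{jk}$ on $\Lambda$ by
\begin{equation}
\nabla\,y\,G(L)\,U=\sum_{k\ge1}y^k\hat J_k,\qquad \hat K_{jk}=\D_j\hat J_k-\D_k\hat J_j .
\end{equation}
Then $\cW=\sum_kP_k\hat J_k$. We claim that {\it an operator $\cW'$ of degree one satisfies
$e^{\cW'}\cdot1=Z$ if and only if}
\begin{equation}
\boxed{\ \cW'=\cW+\sum_{j<k}\hat\sigma_{jk}\,\hat K_{jk}\ }
\label{allW}
\end{equation}
{\it where the $\hat\sigma_{jk}$ are arbitrary operators of degree $j+k$.}
The sum is finite on each $\Lambda_m$, because $\hat K_{jk}$ has degree $1-j-k$.

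The condition on $\cW'$ means that $\cW'-\cW$ annihilates every $Z_m$.
A linear map which vanishes on the common kernel of several maps factors through their direct sum.
So it is enough to show that the common kernel of the $\hat K_{jk}$ in $\Lambda_m$ is spanned by $Z_m$.
Applying $\nabla$ to (\ref{Wardmono}) gives $\D_kZ_{m+1}=\hat J_kZ_m$. Hence $Z_m$ lies in this kernel.

For the converse, let $v_R$ be the term of (\ref{ZG}) with the diagram $R$.
It is a non-zero multiple of $\M_R$. From now on we rescale the vectors (\ref{psi}) so that
$\sum_\square\psi_{R,\square}=v_R$. Since $U=L^{-1}$ on $\Lambda$, the component of
(\ref{Wardmono}) in $V_R$ is
\begin{equation}
Uv_R=v_R+\sum_{\square\ {\rm removable}}\frac{G(x_\square)}{x_\square}\;y\,\psi_{R-\square,\square}.
\label{Uv}
\end{equation}
Suppose that $F=\sum f_Rv_R\in\Lambda_m$ is annihilated by all $\hat K_{jk}$.
Then the form $\sum_k(\hat J_kF)\,dP_k/k$ is closed. So $\hat J_kF=\D_kF'$ for some
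$F'=\sum f'_Rv_R\in\Lambda_{m+1}$. The polynomial $yG(L)UF-(UF'-F')$ is divisible by $y$ and is
annihilated by $\nabla$. Looking at its lowest power of $y$, we see that it is zero.
By (\ref{Uv}) this says that $f_R=f'_{R+\square}$ for all $R$ and all addable $\square$.
Any two diagrams of size $m$ are connected by alternately adding and removing boxes.
So all $f_R$ are equal, and $F$ is a multiple of $Z_m$. This proves (\ref{allW}).

The operators $\hat K_{jk}$ are linear in $G$. This is why the ambiguities in \cite{Mor} have the
same three $N$-structures as $\cW$. For the complex model the first one is
\begin{equation}
\hat K_{12}\ \propto\ u_1u_2\,\D_{[1,1]}+(u_1+u_2)\,\D_{[2]}+\kappa\,\D_1\eta_1-\D_{[2]}\,\eta_0 .
\end{equation}
After normal ordering, its $p$-independent part is
$(u_1u_2-\kappa)\D_{[1,1]}+(u_1+u_2-t-q^{-1})\D_{[2]}$.
Up to a factor, this is the leading part of the operator which multiplies $\sigma_3$ in \cite{Mor}.

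\section{Why $\cW$ is not in the DIM algebra}
\label{nogo}

Let ${\cal A}$ be the associative algebra generated by $P_1$, $\D_1$ and the operators which are
diagonal on $\M_R$ with the eigenvalues $\sum_{\square\in R}x_\square^k$, $k\in\mathbb Z\setminus\{0\}$.
This is the image of the DIM algebra in its Fock representation \cite{FT,SV}.
By (\ref{Peta}) and (\ref{Ham}) it contains all the harmonics $\eta_k$.
One could hope to use the freedom (\ref{allW}) to move $\cW$ into ${\cal A}$.
We show that this is impossible.

Let $G\neq0$ be a rational function with no zeros or poles on the lattice $q^{\mathbb Z}t^{\mathbb Z}$.
An example is the complex model with $u_1,u_2$ treated as free parameters. Then:

\medskip

{\it (i) No operator $\cW'$ of degree one in the algebra generated by ${\cal A}$ and $\hat E$
satisfies $e^{\cW'}\cdot1=Z$.}

{\it (ii) If $\hat X\in{\cal A}$ has degree one and $\hat XZ_{m-1}=c_mZ_m$ for all $m\ge1$,
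then all $c_m$ vanish.}

\medskip

\noindent
By (ii), it does not help to replace the exponential by a $q$-exponential or by any other power series.

\paragraph{Pieri rules as residues.}
We need the standard residue form of the Pieri rules, and derive it in our normalization. Put
\begin{equation}
Y_R(x)=\frac{\prod_{\square\ {\rm addable}}(x-x_\square)}
{\prod_{\square\ {\rm removable}}(x-\kappa x_\square)}
=(x-1)\prod_{\square\in R}\frac{(x-x_\square/q)(x-tx_\square)}{(x-x_\square)(x-\kappa x_\square)} .
\label{Y}
\end{equation}
Let $\alpha_\square$ be the coefficient of $v_R$ in $P_1v_{R-\square}$, and let
$e_\square=y\psi_{R-\square,\square}$. In the basis $v_R,e_\square$ of $V_R$ we have
\begin{equation}
Le_\square=\kappa x_\square\,e_\square+\mu x_\square\alpha_\square\,v_R,\qquad
Lv_R=\epsilon_R\,v_R-\kappa\sum_\square G(x_\square)\,e_\square .
\end{equation}
The first formula follows from (\ref{rel}) and (\ref{dM}). In the second, the coefficient of $v_R$
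is read off at $y=0$, and that of $e_\square$ is found by applying $L$ to (\ref{Uv}).
We know the eigenvalues of this matrix from (\ref{psi}). Its determinant and Cramer's rule give
\begin{equation}
Y_R(x)=x-\epsilon_R+\sum_\square
\frac{\kappa\mu\,x_\square G(x_\square)\,\alpha_\square}{x-\kappa x_\square},
\qquad
(x-L)^{-1}v_R\Big|_{y=0}=\frac{v_R}{Y_R(x)} .
\end{equation}
The first equality determines $\alpha_\square$. The second determines $\psi_{R,\square}|_{y=0}$,
and so gives $\D_1v_R$, which is the coefficient of $y$ in (\ref{Uv}).
Thus $P_1$ and $\D_1$ act on the coefficients of a series $\sum_R\phi(R)v_R$ by
\begin{equation}
(P_1\phi)(R)=\!\!\sum_{\square\ {\rm removable}}\!\!\phi(R-\square)
\Res_{x=x_\square}\frac{Y_R(\kappa x)}{\mu\,x\,G(x)},
\qquad
(\D_1\phi)(R)=\!\!\sum_{\square\ {\rm addable}}\!\!\phi(R+\square)
\Res_{x=x_\square}\frac{G(x)}{x\,Y_R(x)} .
\label{res}
\end{equation}

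\paragraph{An invariant class of coefficients.}
Pass to the algebraic closure of the ground field. Let ${\cal F}$ be the algebra of functions of $R$
generated by the Laurent coefficients of $Y_R(x)^{\pm1}$ at all points outside the lattice,
including $0$ and $\infty$. It contains the sums $\sum_\square x_\square^k$ with $k\ne0$, as one sees by
expanding $\log Y_R$ at $0$ and $\infty$.

Take $\phi\in{\cal F}$. By the product formula (\ref{Y}), $\phi(R\pm\square)$ is a finite sum
$\sum_ih_i(x_\square)\phi_i(R)$, where $\phi_i\in{\cal F}$ and the $h_i$ are rational functions
without poles on the lattice. Insert this into (\ref{res}). The sums there run over all finite poles
of $Y_R(\kappa x)$ and of $1/Y_R(x)$. The residue theorem replaces them by residues at $0$, at $\infty$
and at the poles of $h_i$ and $G^{\mp1}$. These points are outside the lattice and do not depend
on $R$. So ${\cal F}$ is stable under $P_1$ and $\D_1$, and hence under ${\cal A}$.
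The series $Z$ has $\phi=1$. Therefore $\hat XZ$ has its coefficient function in ${\cal F}$ for every
$\hat X\in{\cal A}$.

For a one-row diagram,
\begin{equation}
Y_{[m]}(x)=\frac{(x-q^{-m})(x-t)}{x-tq^{-m}} ,
\end{equation}
and this remains true for $m=0$. So the coefficient of $v_{[m]}$ in $\hat XZ$ equals $f(q^m)$
{\it for all} $m\ge0$, with one rational function $f$. If $\hat X$ has degree one, then $\hat XZ$ has
no constant term, and $f(1)=0$.

\paragraph{Proof of (i) and (ii).}
In (i) we can write $\cW'=\sum_i\hat E^i\hat X_i$, a finite sum with $\hat X_i\in{\cal A}$ of degree one.
The coefficient of $v_{[m]}$ in the equation $\cW'Z=\hat EZ$ gives $\sum_im^if_i(q^m)=m$.
The sequences $m^iq^{jm}$ are linearly independent, so after clearing denominators we find that
$f_1$ is identically $1$. This contradicts $f_1(1)=0$.

In (ii) the one-row diagrams give $c_m=f(q^m)$. In the same way the one-column diagrams give
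$c_m=\tilde f(t^m)$ with a rational $\tilde f$. The sequences $q^{im}t^{jm}$ are linearly independent,
so $f$ is constant. Hence $c_m=f(1)=0$.

\section{Conclusion}

We derived a complete set of Ward identities (\ref{Ward}) for the Macdonald series with an arbitrary
box weight and an arbitrary background. For monomial backgrounds we summed them into the
$W$-representation (\ref{main}) with one homogeneous operator.
This proves the conjecture of \cite{Mor} for the complex model, condenses it to (\ref{short}),
and supplies the Hermitian counterpart (\ref{WH}).
The $\beta$-deformed formulas (\ref{Wbeta}) keep their shape under the $q,t$-deformation.
The main change is that multiplication by $p_k$ in $\Theta_0$ becomes the first-order operator $\ell_k$.
Sec.~\ref{nogo} shows that some such step outside the DIM algebra cannot be avoided.

Several questions remain. For a general background we have the explicit recursion (\ref{rec}),
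which yields an ordered exponential and not an ordinary one.
The results of secs.~\ref{amb} and \ref{nogo} are proved only for $n=1$, $a=0$.
Finally, we did not treat generalized Macdonald functions, which describe networks with several
horizontal lines. The higher-level Lax operators of \cite{Mic2} are a natural starting point for that.

\end{document}
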